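\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}

\title{Higher-rank numerical ranges of constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the sets of constant width that are rank-\(k\) numerical
ranges of matrices, and show that compact operators produce no others.
Apart from Reuleaux polygons with at most \(k\) vertices, each has a
support function equal to a constant plus an eigenvalue of a Hermitian
pencil of order at most \(2k-1\). This bound is sharp. The higher-rank
conjecture of Chien, Li, and Nakazato turns out to fail for
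\(n\times n\) matrices exactly when \(n\geq6\) and \(2\leq k\leq n/2\).
The case \(k=1\) extends the disk theorem of Jiang and Kim to compact
operators, and we show that no positive bound on the essential norm can
replace compactness.
\end{abstract}

The rank-\(k\) numerical range \cite{CKZ2006} of a bounded operator \(A\)
on a complex Hilbert space of dimension at least \(k\) is
\[
  \Lambda_k(A)=\{z\in\C:PAP=zP
  \text{ for some orthogonal projection \(P\) of rank \(k\)}\}.
\]
Thus \(\Lambda_1(A)\) is the classical numerical range \(W(A)\). A
nonempty compact convex set has constant width \(d\) if any two opposite
support lines are at distance \(d\). Jiang and Kim \cite{JK2026} recently
proved that, for a matrix \(A\), the set \(W(A)\) can have constant width
only by being a disk. (We count a point as a disk.) This settled a
conjecture of Chien, Nakazato, and Meng \cite{CNM2019}. As recalled in
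\cite{JK2026}, Chien, Li, and Nakazato \cite[Sec.~1]{CLN2021} had put
forward the same assertion for \(\Lambda_k(A)\).

Theorem~\ref{thm:main} describes the constant-width ranges of every rank,
for all compact operators, and contains the result of \cite{JK2026}.
Theorem~\ref{thm:two} makes the description explicit in rank two.
Theorem~\ref{thm:range} decides the higher-rank conjecture for each pair
\((n,k)\), and Theorem~\ref{thm:ess} shows that compactness is needed.

Let \(\T\) be the unit circle. For \(z\in\C\) and \(\zeta\neq0\), put
\[
  H_A(\zeta)=\tfrac12(\zeta^{-1}A+\zeta A^*),\qquad
  \ell_z(\zeta)=\tfrac12(\zeta^{-1}z+\zeta\bar z),
\]
and let \(\sigma_A(\zeta)\) be the spectrum of \(H_A(\zeta)\). Throughout,
\(K\) is a set of constant width \(d=2r>0\), and
\(h(\zeta)=\max_{z\in K}\ell_z(\zeta)\), \(\zeta\in\T\), is its support
function. The function \(m=h-r\) is odd, and \(K\) is a disk exactly when
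\(m=\ell_c\) for some \(c\). A corner of \(K\) is a boundary point whose
outer unit normals fill a nondegenerate arc. Let \(S\) be what remains of
\(\T\) when the interiors of these arcs are removed. If \(K\) is bounded
by finitely many circular arcs of radius \(d\), it is called a Reuleaux
polygon. It then has at least three corners, its vertices, and is the
intersection of the closed disks of radius \(d\) centered at them.

\begin{theorem}\label{thm:main}
For any \(k\geq1\) and any set \(K\) of constant width \(d=2r>0\), the
following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] \(K\) is the closure of \(\Lambda_k(A)\) for a compact
operator \(A\).
\item[\textup{(b)}] \(K=\Lambda_k(A)\) for a matrix \(A\).
\item[\textup{(c)}] Either \(K\) is a Reuleaux polygon with at most \(k\)
vertices, or there is a matrix \(B\) of order at most \(2k-1\) such that
  \begin{enumerate}
  \item[\textup{(i)}] \(h(\zeta)-r\in\sigma_B(\zeta)\) for every
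  \(\zeta\in\T\), and
  \item[\textup{(ii)}] for every \(\zeta\in S\), at most \(k-1\) distinct
  numbers \(\mu\pm r\), \(\mu\in\sigma_B(\zeta)\), exceed \(h(\zeta)\).
  \end{enumerate}
\end{enumerate}
In particular, the closed numerical range of a compact operator has
constant width only when it is a disk.
\end{theorem}

\begin{proof}
The last assertion is the case \(k=1\), in which (c) gives a scalar \(B\)
with \(m=\ell_B\). Clearly (b) implies (a). For the other implications we
use two known results. First, for compact \(A\) and \(\zeta\in\T\), let
\[
  \lambda_k(\zeta)=\sup_{\dim V=k}\ \min_{x\in V,\ \|x\|=1}
  \langle H_A(\zeta)x,x\rangle .
\]
For a matrix this is the \(k\)th largest eigenvalue of \(H_A(\zeta)\). In
general it is continuous in \(\zeta\), belongs to \(\sigma_A(\zeta)\), and
is exceeded by at most \(k-1\) points of \(\sigma_A(\zeta)\). By
\cite[Thm.~2.2]{LS2008} and \cite[Thm.~2.1]{LPS2008},
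\begin{equation}\label{eq:halfplanes}
  \overline{\Lambda_k(A)}=\{z:\ell_z\leq\lambda_k\text{ on }\T\},
\end{equation}
and \(\Lambda_k(A)\) is closed when \(A\) is a matrix. Second, let
\(F(t,x,y)\) be a real homogeneous polynomial of degree \(q\), monic in
\(t\), whose roots in \(t\) are real for all real \(x,y\). The
Helton--Vinnikov theorem \cite{HV2007,LPR2005} gives real symmetric
\(q\times q\) matrices \(B_1,B_2\) with \(F=\det(tI-xB_1-yB_2)\). For
\(B=B_1+iB_2\) and \(\zeta=x+iy\in\T\), the roots of \(F\) are then the
eigenvalues of \(H_B(\zeta)\).

We begin with the geometry of \(K\). Its diameter is \(d\), so points of
\(K\) on the support lines with outer normals \(\zeta\) and \(-\zeta\) must
differ by \(d\zeta\). Each support line therefore meets \(K\) in a single
point \(p(\zeta)\), and
\begin{equation}\label{eq:opposite}
  p(\zeta)=p(-\zeta)+d\zeta .
\end{equation}
It follows that \(p\) is continuous and that \(h\) is of class \(C^1\)
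\cite[Sec.~1.7]{Schneider2014}. The set \(S\) consists of the directions
at which \(p\) is not locally constant. It has no isolated points, and
\(S\cup(-S)=\T\) by \eqref{eq:opposite}. The normal arcs of the corners
have disjoint interiors and lengths less than \(\pi\), so there are at
most countably many corners. We claim that
\begin{equation}\label{eq:criterion}
  K=\overline{\Lambda_k(A)}
  \quad\Longleftrightarrow\quad
  \lambda_k\geq h\text{ on }\T\ \text{ and }\ \lambda_k=h\text{ on }S .
\end{equation}
The support half-planes at the two ends of a corner's normal arc imply
those in between. Thus the half-planes with normals in \(S\) already cut
out \(K\), and the right side implies the left by \eqref{eq:halfplanes}.
Conversely, the left side gives \(\lambda_k\geq h\). By continuity of
\(\lambda_k\), every boundary point of \(K\) makes one of the inequalities
in \eqref{eq:halfplanes} an equality, so it has a normal at which
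\(\lambda_k=h\). If \(\lambda_k>h\) on an open arc \(J\), every point of
\(p(J)\) thus has a second normal outside \(J\). The connected set
\(p(J)\) is then countable, hence a point, and \(J\) misses \(S\). This
proves \eqref{eq:criterion}.

We also need a continuation principle. If \(t(s)\) and \(\zeta(s)\) are
holomorphic on a domain \(D\) and \(\zeta(s)\) never vanishes, then
\begin{equation}\label{eq:continuation}
  \{s\in D:t(s)\in\sigma_A(\zeta(s))\}
  \quad\text{is countable or all of }D .
\end{equation}
For a matrix, take the determinant. In infinite dimensions the set is all
of \(D\) if \(t\equiv0\). Otherwise the analytic Fredholm theorem
\cite[Thm.~VI.14]{RS1980} applies to \(I-t(s)^{-1}H_A(\zeta(s))\) on the
domain obtained by deleting the zeros of \(t\). It says that this operator
is invertible either nowhere or off a discrete set. Since the set in
\eqref{eq:continuation} is closed in \(D\), the principle follows.

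Now assume (a). If \(v\) is a corner with open normal arc \(J\), then
\(-J\subset S\), and \(\lambda_k=h=\ell_v+d\) on \(-J\) by
\eqref{eq:opposite} and \eqref{eq:criterion}. Hence
\eqref{eq:continuation} gives \(\ell_v(\zeta)+d\in\sigma_A(\zeta)\) for all
\(\zeta\). Also \(\ell_v+d\geq h\) on \(\T\), because \(v\in K\). Choose
\(\zeta\in-J\) at which the countably many corners give distinct values
\(\ell_v(\zeta)\). Since \(\sigma_A(\zeta)\) has at most \(k\) points in
\([h(\zeta),\infty)\), there are at most \(k\) corners. If \(S\cap(-S)\)
is finite, their closed normal arcs and the opposite arcs cover \(\T\). On
these arcs \(p(\zeta)\) equals \(v\) or \(v+d\zeta\), so \(K\) is a
Reuleaux polygon and (c) holds.

Suppose that \(S\cap(-S)\) is infinite. Append the corners to \(A\) as
\(1\times1\) direct summands, and call the result \(A\) again. This adds
no spectral points above \(h\), and now \(h(\zeta)\in\sigma_A(\zeta)\) for
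every \(\zeta\in\T\). Since \(H_A(-\zeta)=-H_A(\zeta)\), the set
\[
  Z=\{(t,\zeta)\in\C\times(\C\setminus\{0\}):
  t-r\in\sigma_A(\zeta)\text{ and }t+r\in\sigma_A(\zeta)\}
\]
contains the graph of \(m\). It is relatively closed, is invariant under
\((t,\zeta)\mapsto(-t,-\zeta)\), and its points satisfy
\begin{equation}\label{eq:growth}
  |t|\leq r+\tfrac12\|A\|\bigl(|\zeta|+|\zeta|^{-1}\bigr).
\end{equation}
For \(\zeta\in S\cap(-S)\), at most \(k-1\) points of \(\sigma_A(\zeta)\)
lie above \(m(\zeta)+r\), and at most \(k-1\) lie below \(m(\zeta)-r\).
The fiber of \(Z\) over such a \(\zeta\) therefore has at most \(2k-1\)
points.

Let \(Z_0\) consist of the points whose every neighborhood meets \(Z\) in
an uncountable set. It is a closed subset of \(Z\), has the same symmetry,
and contains the graph of \(m\). We show that \(Z_0\) is an algebraic
curve. Given \((t_0,\zeta_0)\in Z\), at least one of \(t_0\pm r\) is
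nonzero. Say \(t_0+r\neq0\), the other case being the same. This is an
isolated eigenvalue of \(H_A(\zeta_0)\) of finite algebraic multiplicity.
By analytic perturbation theory \cite[Sec.~VII.1.3]{Kato1976}, the
solutions of \(t+r\in\sigma_A(\zeta)\) near \((t_0,\zeta_0)\) form finitely
many branches \(s\mapsto(t(s),\zeta_0+s^j)\), with \(j\geq1\) and \(t(s)\)
holomorphic in a disk about zero. By \eqref{eq:continuation}, the
condition \(t-r\in\sigma_A(\zeta)\) holds on each branch either everywhere
or on a countable set. So \(Z_0\) is locally a finite union of whole
branches.

Together with \eqref{eq:growth}, this shows that the fiber of \(Z_0\) over
any \(\zeta_0\) is finite, and that the branches through its points
account for all nearby fibers. For \(\zeta\neq\zeta_0\) close to
\(\zeta_0\), form the monic polynomial whose roots, all simple, are the
points of the fiber. Its coefficients are holomorphic and bounded, so they
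extend to \(\zeta_0\). These local polynomials agree on overlaps. Hence
\(Z_0\) is the zero set of
\[
  g(t,\zeta)=t^q+a_1(\zeta)t^{q-1}+\dots+a_q(\zeta),
\]
where the \(a_j\) are holomorphic on \(\C\setminus\{0\}\) and the roots
are simple for all but finitely many \(\zeta\in\T\). As \(S\cap(-S)\) is
infinite, \(1\leq q\leq2k-1\).

By \eqref{eq:growth}, \(a_j\) is a Laurent polynomial with exponents
between \(-j\) and \(j\), and the symmetry gives
\(a_j(-\zeta)=(-1)^ja_j(\zeta)\). On \(\T\) the roots of \(g\) are real,
so \(a_j(x+iy)\) agrees there with a real homogeneous polynomial of degree
\(j\) in \(x,y\). The Helton--Vinnikov theorem now provides a
\(q\times q\) matrix \(B\) with \(g(t,\zeta)=\det(tI-H_B(\zeta))\) on
\(\T\). It satisfies (i), and
\begin{equation}\label{eq:inclusion}
  \mu\pm r\in\sigma_A(\zeta)
  \qquad\text{for all }\zeta\in\T,\ \mu\in\sigma_B(\zeta).
\end{equation}
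This gives (ii), and (c) is proved.

Finally, assume (c). If \(K\) is a Reuleaux polygon, list its vertices as
\(v_1,\dots,v_k\), with repetitions if necessary, and let
\[
  A=\bigoplus_{j=1}^k\begin{pmatrix}v_j&2d\\0&v_j\end{pmatrix}.
\]
The eigenvalues of \(H_A\) are \(\ell_{v_j}\pm d\). Since
\(|v_i-v_j|\leq d\), we have \(\lambda_k=d+\min_j\ell_{v_j}\). By
\eqref{eq:halfplanes}, \(\Lambda_k(A)\) is the intersection of the disks
of radius \(d\) about the vertices, which is \(K\).

In the remaining case, consider
\begin{equation}\label{eq:double}
  B_d=\begin{pmatrix}B&dI\\0&B\end{pmatrix}.
\end{equation}
The eigenvalues of \(H_{B_d}(\zeta)\) are the numbers \(\mu\pm r\) in
(ii). Delete repeated irreducible factors from the form
\(\det(tI-xH_{B_d}(1)-yH_{B_d}(i))\) and apply the Helton--Vinnikov theorem
again. We obtain a matrix \(M\) such that \(\sigma_M=\sigma_{B_d}\) on
\(\T\) and \(H_M(\zeta)\) has simple eigenvalues for all but finitely many
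\(\zeta\in\T\). Cut \(\T\) at the exceptional points and at
\(\pm1,\pm i\). On each resulting open arc \(J\), the function \(h\) is
the \(j\)th largest eigenvalue of \(H_M\) for a fixed \(j=j(J)\). If \(J\)
meets \(S\), then \(j(J)\leq k\) by (ii).

Let \(\zeta_1,\zeta_2\) be the ends of \(J\), and let \(w_J\) be the
intersection of the corresponding support lines. Then
\[
  \ell_{w_J}\geq h\ \text{ on }J,\qquad
  \ell_{w_J}\leq h\ \text{ on }\T\setminus J .
\]
Indeed, write \(\zeta=a\zeta_1+b\zeta_2\) with \(a,b\) real, so that
\(\ell_{w_J}(\zeta)=ah(\zeta_1)+bh(\zeta_2)\). On \(J\) we have \(a,b>0\),
and the first inequality is the convexity of \(h\). Off \(J\) one
coefficient, say \(b\), is nonpositive, and then
\(\ell_{w_J}(\zeta)\leq\ell_{p(\zeta_1)}(\zeta)\leq h(\zeta)\).

Form \(A\) by appending to \(M\) exactly \(k-j(J)\) copies of the scalar
\(w_J\) for every arc with \(j(J)<k\). On each arc, at least \(k\)
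eigenvalues of \(H_A\) are at least \(h\). On an arc with \(j(J)\leq k\),
at most \((j(J)-1)+(k-j(J))=k-1\) of them exceed \(h\). The right side of
\eqref{eq:criterion} thus holds away from the cut points. It holds at
those points too, by continuity and because \(S\) has no isolated points.
Hence \(K=\Lambda_k(A)\).
\end{proof}

For instance, the Reuleaux triangle is the rank-three numerical range of a
\(6\times6\) matrix, but is not a rank-two numerical range. In rank two,
corners cannot occur at all.

\begin{theorem}\label{thm:two}
Let \(K\) have constant width \(d=2r\) and not be a disk. Then \(K\) is a
rank-two numerical range if and only if \(h=r+\mu_2\), where
\(\mu_1\geq\mu_2\geq\mu_3\) are the eigenvalues of \(H_B\) for a
\(3\times3\) matrix \(B\) satisfying \(0<\mu_1-\mu_2\leq d\) on \(\T\). In
that case \(K=\Lambda_2(B_d)\), and \(K\) is not the rank-two numerical
range of any matrix of order less than six.
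\end{theorem}

\begin{proof}
If such a \(B\) exists, \(h\) is the second largest of the six numbers
\(\mu_j\pm r\), so \(K=\Lambda_2(B_d)\) by \eqref{eq:halfplanes}.
Conversely, let \(K=\Lambda_2(A)\). A Reuleaux polygon has more than two
vertices, so the preceding proof constructs a matrix \(B\) of order
\(q\leq3\).

Suppose that \(H_B(\zeta)\) has an eigenvalue of multiplicity at least
\(q-1\) for some \(\zeta\in\T\), as is automatic if \(q\leq2\). After
rotating and translating \(K\) and \(B\) together, we may assume
\(H_B(1)=ee^*\) for a vector \(e\), possibly zero. Put \(C=H_B(i)\) and
\[
  \nu(s)=\frac{m(e^{i\theta})}{\sin\theta},\qquad
  s=\cot\theta,\quad 0<\theta<\pi .
\]
Then \(\nu\) is a \(C^1\) function on the real line, and \(\nu(s)\) is an
eigenvalue of \(C+see^*\). Let \(V\) be the smallest \(C\)-invariant
subspace containing \(e\). The eigenvalues of \(C+see^*\) on \(V^\perp\)
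are constant. An eigenvector in \(V\) cannot be orthogonal to \(e\), since
it would then be an eigenvector of \(C\) orthogonal to all of \(V\). So
the eigenvalues on \(V\) are simple, and each has derivative
\(|e^*x|^2>0\), where \(x\) is its unit eigenvector. Distinct eigenvalue
branches can thus meet only with different slopes, and \(\nu\) follows a
single branch.

If this branch is constant, or if \(\dim V=1\), then \(\nu\) is affine.
This gives \(m=\ell_c\) on a half-circle, hence on \(\T\), and \(K\) is a
disk. Otherwise \(\nu\) is strictly increasing and, by interlacing for
rank-one perturbations, is bounded above or below. Then \(m(1)=0\) or
\(m(-1)=0\), and both hold because \(m\) is odd. The function
\(m(e^{i\theta})/\sin\theta\) has period \(\pi\) and now has a finite limit
at zero. Thus \(\nu(+\infty)=\nu(-\infty)\), which is impossible.

Therefore \(q=3\) and \(\mu_1>\mu_2>\mu_3\) on \(\T\). These eigenvalues
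are real analytic and satisfy \(\mu_j(-\zeta)=-\mu_{4-j}(\zeta)\). Since
\(m\) is continuous and odd, \(m=\mu_2\). A corner \(v\) would give
\(h=\ell_v\) on an arc and hence everywhere, so \(K\) has no corners and
\(S=\T\). Condition (ii) now yields \(\mu_1-r\leq\mu_2+r\).

As there are no corners, \eqref{eq:inclusion} holds for the original
\(A\). If \(A\) had order less than six, two of the numbers \(\mu_j\pm r\)
would coincide at every \(\zeta\in\T\). By analyticity,
\(\mu_i-\mu_j\equiv d\) for some \(i<j\). Replacing \(\zeta\) by \(-\zeta\)
interchanges \(\mu_1-\mu_2\) and \(\mu_2-\mu_3\), so in every case
\(\mu_1-\mu_3\) is constant. Then \(W(B)\) has constant width and is a
disk, say with center \(c\). It follows that \(\mu_1+\mu_3=2\ell_c\) and
\(m=\ell_{\operatorname{tr}B-2c}\), contrary to the assumption on \(K\).
\end{proof}

We can now locate all failures of the higher-rank conjecture. They cannot
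be avoided by asking for a smooth boundary, or by measuring width as the
gap \(\lambda_k-\lambda_{n+1-k}\).

\begin{theorem}\label{thm:range}
There is an \(n\times n\) matrix whose rank-\(k\) numerical range has
constant width and is not a disk if and only if
\[
  n\geq6\qquad\text{and}\qquad 2\leq k\leq n/2 .
\]
For all such \((n,k)\), the range can be chosen to have a real-analytic
boundary and support function \(\lambda_k\). Moreover, for every \(k\) the
bound \(2k-1\) in Theorem~\ref{thm:main} is best possible.
\end{theorem}

\begin{proof}
Given such a matrix, Theorem~\ref{thm:main} shows that \(k\geq2\). Also
\[
  0<d=h(\zeta)+h(-\zeta)\leq\lambda_k(\zeta)-\lambda_{n+1-k}(\zeta),
\]
so \(n\geq2k\). This gives \(n\geq6\) when \(k\geq3\), and
Theorem~\ref{thm:two} does so when \(k=2\).

For the converse, fix \(r>0\) and an odd \(q\geq3\). Let \(B\) be the
\(q\times q\) matrix with ones on the superdiagonal, a small
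\(\varepsilon\geq0\) in the lower left corner, and zeros elsewhere. Only
two terms in the expansion of the following determinant depend on
\(\theta\), namely those from the two \(q\)-cycles, so
\[
  \det\bigl(tI-H_B(e^{i\theta})\bigr)
  =Q_\varepsilon(t)-2^{1-q}\varepsilon\cos q\theta
\]
for a polynomial \(Q_\varepsilon\). At \(\varepsilon=0\) the roots are
\(\cos(j\pi/(q+1))\), \(1\leq j\leq q\). For small \(\varepsilon>0\) they
remain simple and lie in \((-1,1)\). The middle root \(m\) is real
analytic, odd on \(\T\), nonconstant, and of period \(2\pi/q\) in
\(\theta\). By the implicit function theorem, it tends to zero in \(C^2\)
as \(\varepsilon\to0\). So for small \(\varepsilon\) the function
\(h=r+m\) satisfies \(h>0\) and \(h+h''>0\), with derivatives taken in
\(\theta\). It is therefore the support function of a convex set \(K\)
with real-analytic boundary and constant width \(d=2r\). No nonzero
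\(\ell_c\) has period \(2\pi/q\), so \(K\) is not a disk.

If \(r=1\) and \(q=2k-1\), then \(h\) is the \(k\)th largest eigenvalue of
\(H_{B_d}\), so \(K=\Lambda_k(B_d)\). In particular we obtain the pair
\((n,k)=(6,2)\). If \(r=1/4\) and \(q=3\), the three largest eigenvalues
are close to \(1/\sqrt2+1/4\), \(1/\sqrt2-1/4\), and \(1/4\). Then \(h\)
is the third, and we obtain \((6,3)\). Appending a zero entry to the
diagonal passes from \((n,k)\) to \((n+1,k)\). Appending
\(\left(\begin{smallmatrix}0&2L\\0&0\end{smallmatrix}\right)\) with
\(L>\max h\) passes to \((n+2,k+1)\). Both steps preserve the identity
\(\lambda_k=h\), and together they reach all the stated pairs.

The last assertion is clear for \(k=1\). For \(k\geq2\), take the example
with \(r=1\) and \(q=2k-1\), which is not a Reuleaux polygon. Suppose that
(i) holds for a matrix \(B'\) of order less than \(q\). Each \(t\)
strictly between \(\min m\) and \(\max m\) is attained by \(m\) at least
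\(2q\) times. The trigonometric polynomial
\(\det(tI-H_{B'}(e^{i\theta}))\) has degree less than \(q\), so it
vanishes identically. Thus \(H_{B'}(1)\) has infinitely many eigenvalues,
which is absurd.
\end{proof}

A rank-two counterexample with integer entries is \(B_{20}\), as defined
in \eqref{eq:double}, for
\[
  B=\begin{pmatrix}0&1&0\\0&0&1\\2&0&0\end{pmatrix}.
\]
Here \(m\) is the middle root of \(2t^3-3t=\cos3\theta\), so
\(|m|\leq(\sqrt3-1)/2<0.37\). Implicit differentiation gives
\(|m'|\leq1.5\) and \(|m''|\leq9.5\). Hence \(10+m\) is a support function,
and Theorem~\ref{thm:two} applies with \(d=20\).

We end by returning to \(k=1\). Anderson's theorem, another criterion for
a numerical range to be a disk, was carried over to compact operators by
Gau and Wu \cite{GW2006}. Lins \cite{Lins2020} showed that it suffices for
the essential numerical range to stay in the interior of the disk. The
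constant-width theorem has no such extension.

\begin{theorem}\label{thm:ess}
For every \(\varepsilon\in(0,1)\), there is a rank-one perturbation \(A\)
of an operator of norm \(\varepsilon\) such that \(\overline{W(A)}\) has
constant width two and is not a disk.
\end{theorem}

\begin{proof}
We realize the support function \(h(\theta)=1+\delta\cos3\theta\) for a
small \(\delta>0\). For \(t>\varepsilon\), put
\[
  \rho(t)=\frac{\varepsilon}{t+\sqrt{t^2-\varepsilon^2}}\in(0,1),
  \qquad G(t)=t\sqrt{t^2-\varepsilon^2}.
\]
We first find a positive harmonic function \(U\) on \(|z|<2\) with
\begin{equation}\label{eq:dirichlet}
  U\bigl(\rho(h(\theta))e^{i\theta}\bigr)=G(h(\theta))
  \qquad\text{for all }\theta .
\end{equation}

Let \(R=3/\rho(1)\), and let \(\mathcal A\) be the Banach algebra of real
functions \(u(\phi)=\sum_jc_je^{ij\phi}\) with norm
\(\|u\|=\sum_j|c_j|R^{|j|}<\infty\). For \(u\in\mathcal A\), the
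holomorphic function \((Eu)(w)=c_0+2\sum_{j>0}c_jw^j\) is bounded by
\(\|u\|\) on \(|w|\leq R\). On \(\T\) it equals \(u+i\tilde u\), where
\(\tilde u\in\mathcal A\) and \(\|\tilde u\|\leq\|u\|\). For
\(\psi\in\mathcal A\), put
\[
  b(\phi)=1+\delta\cos\bigl(3\phi+3\psi(\phi)\bigr),\qquad
  u=\log\rho(b).
\]
Power series show that \(b\), \(u\), and \(G(b)\) are smooth
\(\mathcal A\)-valued functions of \((\delta,\psi)\) near \((0,0)\). At
\(\delta=0\) we have \(\tilde u=0\) for every \(\psi\). By the implicit
function theorem, the equation \(\psi=\tilde u\) has a solution for small
\(\delta\), with \(\psi\to0\) as \(\delta\to0\). Define
\[
  \Phi(w)=w\exp\bigl((Eu)(w)\bigr),\qquad Y=\re E(G(b)).
\]
With \(\theta=\phi+\psi(\phi)\), which runs through all angles, we have
\(\Phi(e^{i\phi})=\rho(h(\theta))e^{i\theta}\) and
\(Y(e^{i\phi})=G(h(\theta))\). As \(\delta\to0\), the functions
\(\Phi(w)\) and \(Y(w)\) converge uniformly on \(|w|\leq R\) to
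\(\rho(1)w\) and \(G(1)>0\). For small \(\delta\), Rouch\'e's theorem
shows that \(\Phi\) takes each value \(z\) with \(|z|<2\) exactly once in
\(|w|<R\). Then \(U=Y\circ\Phi^{-1}\) is positive and harmonic on
\(|z|<2\), and satisfies \eqref{eq:dirichlet}.

Let \(d\tau=U(e^{i\alpha})\,d\alpha/2\pi\) on \([0,2\pi)\), and define
\(A\) on \(\C\oplus L^2(\tau)\) by
\[
  A(c,f)=(0,\ 2c+\varepsilon e^{i\alpha}f).
\]
This operator has the required form. For \(t>\varepsilon\), the second
diagonal block of \(tI-H_A(e^{i\theta})\) is multiplication by
\(t-\varepsilon\cos(\alpha-\theta)\), which is positive and invertible. By
Poisson's formula, its Schur complement is
\[
  t-\int\frac{d\tau(\alpha)}{t-\varepsilon\cos(\alpha-\theta)}
  =t-\frac{U(\rho(t)e^{i\theta})}{\sqrt{t^2-\varepsilon^2}} .
\]
By \eqref{eq:dirichlet}, this vanishes at \(t=h(\theta)\). So
\(h(\theta)I-H_A(e^{i\theta})\) is positive semidefinite and has a
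nonzero kernel. Hence \(h\) is the support function of
\(\overline{W(A)}\), which has constant width two and is not a disk.
\end{proof}

\section*{Acknowledgments}

The proof of Theorem~\ref{thm:main} builds on two ideas from
\cite{JK2026}: the study of eigenvalues that differ by the width, credited
there to Ilya Spitkovsky, and the norm bound \eqref{eq:growth}. Realizing
numerical ranges through the Helton--Vinnikov theorem follows Helton and
Spitkovsky \cite{HS2012}. Polygons were realized as higher-rank numerical
ranges, by a choice of diagonal entries, in \cite{GLPS2011}. The equation
\(\psi=\tilde u\) in the last proof is Theodorsen's classical equation for
the conformal map onto a nearly circular domain.

\end{document}
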